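\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\demo{\noindent{\bf Proof .-} }
\def\fin{\hfill$\Box$\par\medskip}
\def\bz{\mathbb Z}
\def\br{\mathbb R}
\begin{document}
\begin{center}
{\Large\bf\textsc{On $t$-empty lattice simplices\\ in dimension $2t+2$ and beyond}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.5truecm
\noindent
{\bf Abstract} A lattice simplex $\Delta$ is $t$-empty if every lattice point of $t\Delta$ is a sum of $t$ vertices. We show that the $t$-empty simplices of dimension $2t+2$ are cyclic, that only finitely many of them, in all dimensions together, have width larger than 2, and that all of them have width 1 when $t$ is large. The case $t=1$ is that of the empty simplices in dimension 4. We also obtain width at most 2 in all dimensions up to $(2+c)t$, for an absolute constant $c>0$ and large $t$, and the sharp bound for the number of generators of the group in dimensions close to $2t$.

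\section{Introduction}
White \cite{W} proved that empty lattice tetrahedra have width 1. In dimension 4, Barile, Bernardi, Borisov and Kantor \cite{BBBK} showed that empty simplices are cyclic, and stated that all but finitely many have width at most 2. The proof of the second statement was repaired in \cite{BHHS}. Iglesias-Vali\~no and Santos then showed that there are exactly 179 exceptions \cite{IS1} and completed the classification \cite{IS2}.

Neither statement holds for empty simplices of large dimension $d$. The group may need $d-O(\log d)$ generators \cite{AS}, and the width may exceed $d$ \cite{DKNS}. The hypothesis under which White's theorem extends is the following. For $t\geq1$, call $\Delta$ {\it $t$-empty} if every lattice point of $t\Delta$ is a sum of $t$ vertices, so that 1-empty means empty. Such a simplex is unimodular unless its {\it excess}
$$s=d-2t-1$$
is non-negative. Batyrev and Hofscheier \cite{BaH}, answering conjectures of Seb\H{o} and Borisov, proved that simplices of excess 0 are cyclic and have width 1. Empty simplices of dimension 4 are the first case of excess 1.

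Here we extend both theorems of \cite{BBBK} to excess 1 in every even dimension. All these simplices are cyclic (Theorem \ref{rank}). The number of those of width larger than 2 is finite, even when all dimensions are taken together, and from some dimension on all of them have width 1 (Theorem \ref{main}). For arbitrary excess we prove that the group has at most $1+\lfloor s/2\rfloor$ generators if $d+1\geq4s^2$, and this number is sharp (Theorem \ref{rank}). The width is at most 2 if $d\geq C(s+1)$, and all but $O_\varepsilon((s+1)^{2+\varepsilon})$ of the weights of $\Delta$ come in opposite pairs, where the exponent 2 is optimal (Theorem \ref{general}). The last statement is a stable form of the terminal lemma of \cite{MS}. We do not determine the exceptions, and for the width in dimension 4 itself we quote \cite{BHHS,IS1}.

Several ideas come from the study of integral factorial ratios, whose connection with quotient singularities is explained in \cite{Bor,Bob}. Mean squares and M\"obius inversion were applied to sums of sawtooth functions on the circle by Bell and Bober \cite{BB} and by Soundararajan \cite{S}. To work uniformly in all finite groups we use a theorem of Davenport \cite{D}, together with a Riesz product with a small parameter, as in Drury \cite{Dr}. The passage to a limit group in Section 5 follows Lawrence \cite{L} and Borisov \cite{Bor}, and the root lattice constructed there is a version of the definite form of Beukers and Heckman \cite{BH}.

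\section{Preliminaries}
Let $\Delta\subset\br^d$ be a simplex with vertices $v_1,\dots,v_n\in\bz^d$, where $n=d+1$. Its {\it group} is
$$G=\Big\{x\in(\br/\bz)^n\ \Big|\ \sum_i x_i(v_i,1)\in\bz^n\Big\}.$$
It is isomorphic to the quotient of $\bz^d$ by the lattice spanned by the edges, and $\Delta$ is called {\it cyclic} if $G$ is cyclic. The {\it weights} of $\Delta$ are the characters $\chi_i(x)=x_i$. Their sum is zero. Every finite subgroup of $(\br/\bz)^n$ on which the coordinates add up to zero is the group of a lattice simplex, unique up to isomorphism.

Put $e(\theta)=\exp(2\pi\mathrm{i}\theta)$. Let $B(\theta)=\{\theta\}-\frac12$ for $\theta\notin\bz$ and $B(\theta)=0$ for $\theta\in\bz$. The Fourier series of $B$ is $-\sum_{k\neq0}e(k\theta)/(2\pi\mathrm{i}k)$. For $x\in(\br/\bz)^n$ we set
$$f(x)=\sum_iB(x_i),\qquad z(x)=\#\{i\mid x_i=0\}.$$
The {\it age} of $x$ is $\sum_i\{x_i\}=\frac12(n-z(x))+f(x)$. Taking fractional parts of barycentric coordinates, we see that $\Delta$ is $t$-empty if and only if every non-zero $x\in G$ has age at least $t+1$. Since $f$ is odd and $s=n-2t-2$, this is equivalent to
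\begin{equation}\label{basic}
2|f(x)|+z(x)\leq s\qquad\mbox{for all }x\in G\setminus\{0\}.
\end{equation}
We always assume $s\geq0$.

A {\it relation} is a vector $u\in\bz^n$ with $\sum u_i\chi_i=0$. The relations are exactly the vectors of values, at the vertices, of the affine functions that are integral on $\bz^d$. Hence the width of $\Delta$ is the minimum of $\max u_i-\min u_i$ over the non-constant relations. A {\it pair} consists of two weights $\chi_i,\chi_j$, $i\neq j$, with $\chi_i+\chi_j=0$. A simplex with a pair has width 1.

We call a list $\chi_1,\dots,\chi_n$ with sum zero in an abelian group {\it wide} if it has no non-constant relation with $\max u_i-\min u_i\leq2$. In a wide list with $n\geq4$ we have $2\chi_i\neq0$ and, for $i\neq j$, $\chi_i\neq\pm\chi_j$ and $\chi_i\neq-2\chi_j$. Moreover, the sums $\chi_S=\sum_{i\in S}\chi_i$ over the proper subsets $S$ of $\{1,\dots,n\}$ are distinct.

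\begin{example}\label{residues}{\rm Let $p>3$ be a prime with $p\equiv3\pmod4$, and let $a_1,\dots,a_n$ be the $n=(p-1)/2$ quadratic residues. Let $G$ be generated by $\frac1p(a_1,\dots,a_n)$. By Dirichlet's class number formula, $f=\pm\frac12h(-p)$ on $G\setminus\{0\}$. So (\ref{basic}) holds with $s=h(-p)$, and there are no pairs. For $p=163$ we obtain a 39-empty simplex of dimension 80.}
\end{example}

\section{Cyclicity}
In this section we bound the number of generators of $G$. The following lemma treats the elementary abelian case.

\begin{lemma}\label{plane}
Let $p$ be a prime and let $P\subset(\br/\bz)^n$ be isomorphic to $\bz_p^r$. Suppose that {\rm(\ref{basic})} holds on $P\setminus\{0\}$ for an integer $s\geq0$ with $n\geq4s^2$. Then $r\leq1+\lfloor s/2\rfloor$.
\end{lemma}
\demo We use induction on $r$, and may assume $r\geq2$. View the coordinates as linear forms on $P$.

First suppose that any two of them are linearly independent. Let
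$$\Phi(x)=\sum_i\big(\tfrac12-\{x_i\}\big)=\tfrac12z(x)-f(x).$$
For $x$ uniform in $P$, the summands are pairwise independent, with mean $1/(2p)$ and variance $(1-p^{-2})/12\geq1/16$. On the other hand, $\Phi(0)=n/2$ and $|\Phi(x)|\leq s/2$ for $x\neq0$. Comparing the two resulting estimates for the mean of $\Phi^2$, we get
$$\frac n{16}+\frac{n^2}{4p^2}\leq(1-p^{-r})\frac{s^2}4+\frac{n^2}{4p^r}.$$
As $r\geq2$, this contradicts $n\geq4s^2$.

Thus two coordinates vanish on a common subspace $P'$ of dimension $r-1$. Then $s\geq2$, and after deleting these coordinates $P'$ satisfies (\ref{basic}) with $n-2$ and $s-2$ in place of $n$ and $s$. Since $n-2\geq4(s-2)^2$, induction gives $r-1\leq\lfloor s/2\rfloor$.\fin

\begin{theorem}\label{rank}
The group of a $t$-empty simplex of dimension $d$ and excess $s$, with $d+1\geq4s^2$, is generated by $1+\lfloor s/2\rfloor$ elements. In particular, every $t$-empty simplex of dimension $2t+2$ is cyclic.
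\end{theorem}
\demo A finite abelian group that needs $r$ generators contains $\bz_p^r$ for some prime $p$. Apply Lemma \ref{plane} to this subgroup.\fin

\begin{remark}{\rm The bound is attained for all $t$ and $s$. Let $r=1+\lfloor s/2\rfloor$ and $m=t+r$, and let $p\geq m$ be a prime. Let $G$ consist of the vectors $\frac1p(y,-y)$, where $y\in\bz_p^m$ lists the values at $1,\dots,m$ of a polynomial of degree less than $r$. Then $G\simeq\bz_p^r$. The age of $\frac1p(y,-y)$ is the number of non-zero entries of $y$, which is at least $t+1$ if $y\neq0$. The excess is $2r-2$, and appending a zero coordinate makes it $2r-1$.}
\end{remark}

\section{Width}
In this section we prove the following bounds, valid for every excess.

\begin{theorem}\label{general}
There are an absolute constant $C$ and, for every $\varepsilon>0$, a constant $C_\varepsilon$ with the following properties. Let $\Delta$ be a $t$-empty simplex of dimension $d$ and excess $s$.
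\begin{list}{}{}
\item[(i)] If $d\geq C(s+1)$, then $\Delta$ has width at most $2$.
\item[(ii)] All but at most $C_\varepsilon(s+1)^{2+\varepsilon}$ of the weights can be arranged in disjoint pairs. In particular, $\Delta$ has width $1$ if $d\geq C_\varepsilon(s+1)^{2+\varepsilon}$.
\end{list}
\end{theorem}

We need a result of Davenport \cite{D}. For convenience we recall how it follows from his estimate
\begin{equation}\label{dav}
\sum_{m\leq y}\mu(m)e(m\theta)=O_h\big(y(\log y)^{-h}\big),
\end{equation}
which holds for every $h>0$, uniformly in $\theta$. Here $\mu$ is the M\"obius function.

\begin{lemma}\label{davenport}
For every $h>0$ there is $c_h$ such that, for all $\theta\in\br$ and $M\geq2$,
$$\Big|\sin2\pi\theta+\pi\sum_{m\leq M}\frac{\mu(m)}mB(m\theta)\Big|\leq c_h(\log M)^{-h}.$$
\end{lemma}
\demo For large $y$ put $\delta=(\log y)^{-h}$. We claim that $\sum_{m\leq y}\mu(m)B(m\theta)=O_h(\delta y)$. Choose a reduced fraction $a/q$ with $q\leq y$ and $|\theta-a/q|\leq1/(qy)$.

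Suppose $q\leq1/\delta$. On each residue class modulo $q$ in $[1,y]$, the function $m\mapsto B(m\theta)$ has variation $O(1)$, and the partial sums of $\mu$ are $O_h(\delta^2y)$ by (\ref{dav}). The claim follows by partial summation.

Suppose $q>1/\delta$. Replace $B$ by the continuous periodic function that is linear on $[-\delta,\delta]$ and agrees with $B$ on $[\delta,1-\delta]$. This changes $O(\delta y+y/q)=O(\delta y)$ terms. The absolute values of the Fourier coefficients of the new function have sum $O(\log(1/\delta))$, so the claim follows from (\ref{dav}) with exponent $h+1$.

Since $h$ is arbitrary, partial summation shows that $\sum\mu(m)B(m\theta)/m$ converges uniformly at the stated rate. By M\"obius inversion, its sum has the Fourier coefficients of $-\frac1\pi\sin2\pi\theta$. At every point the sum is the average of its one-sided limits, because this is true of each term. So the two functions agree everywhere.\fin

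\noindent{\bf Proof of Theorem \ref{general} .-} Let $I$ be a set of indices such that $f=\sum_{i\in I}B(\chi_i)$ on $G$, and put $S_I=\sum_{i\in I}\sin2\pi\chi_i$. By (\ref{basic}), $|f(mx)|\leq s/2$ for all $m\in\bz$ and $x\in G$. Summing Lemma \ref{davenport} over $\theta=\chi_i(x)$, $i\in I$, gives
\begin{equation}\label{sine}
\max_G|S_I|\leq\frac{\pi s}2(1+\log M)+c_h|I|(\log M)^{-h}.
\end{equation}

(i) Suppose that the weights form a wide list, and take $I=\{1,\dots,n\}$. Consider the non-negative function
$$W=\prod_{j<n}\Big(1+\tfrac14\sin2\pi\chi_j\Big).$$
Its expansion has one term for each $u\in\{-1,0,1\}^{n-1}$. This term has frequency $\sum u_j\chi_j$ and modulus $8^{-|u|}$, where $|u|=\sum|u_j|$. The frequency is non-zero for $u\neq0$, so $W$ has mean 1. For the same reason, $\prod_{j<n}(1+\cos2\pi\chi_j)$ has mean 1. Being non-negative, it has Fourier coefficients at most 1, that is, the sum of $2^{-|u|}$ over the $u$ of any given frequency is at most 1.

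It follows that the terms with $|u|\geq2$ contribute at most $1/16$, in absolute value, to the mean of $W\sin2\pi\chi_i$. The terms with $|u|\leq1$ contribute $1/8$ if $i<n$ and 0 if $i=n$. Hence
$$\max_GS_I\geq\frac{n-1}8-\frac n{16}=\frac{n-2}{16}.$$
Now fix $M$ with $c_1/\log M\leq1/32$. Then (\ref{sine}) yields $n\leq4+16\pi(1+\log M)s$.

(ii) Remove a maximal family of disjoint pairs. The remaining weights with $2\chi_i=0$ are distinct, so there are at most two of them if $|G|\leq2$. If $|G|>2$, choose $x,y\in G$ with $x$, $y$, $x+y$ non-zero. Each such weight vanishes at one of these three points, so by (\ref{basic}) there are at most $3s$ of them.

Let $I$ index the other remaining weights, and suppose $m=|I|\geq1$. Pairs and weights with $2\chi_i=0$ contribute nothing to $f$, so (\ref{sine}) applies. Since $\chi_i\neq-\chi_j$ for all $i,j\in I$, the mean of $S_I^2$ is at least $m/2$. Taking $\log M=m^{1/h}$ with $h>2$, we obtain
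$$\sqrt{m/2}\leq\pi s\,m^{1/h}+c_h.$$
Thus $m=O_h\big((s+1)^{2h/(h-2)}\big)$, and it suffices to take $h$ large.\fin

\section{Width in dimension $2t+2$}
We now turn to excess 1.

\begin{theorem}\label{main}
Consider the $t$-empty simplices of dimension $2t+2$, for all $t\geq1$ together.
\begin{list}{}{}
\item[(i)] Up to isomorphism, only finitely many of them have width larger than $2$.
\item[(ii)] There is an absolute constant $m_0$ such that the group of each of them has a generator which, up to the order of the coordinates, is of the form
$$\frac1N(a_1,\dots,a_m,b_1,-b_1,\dots,b_l,-b_l),$$
with $m\leq m_0$ and all $b_j$ prime to $N$. In particular, all of them have width $1$ when $2t+3>m_0$.
\end{list}
\end{theorem}
\demo Let $N=|G|$. Part (ii) follows from Theorems \ref{rank} and \ref{general}(ii). The $b_j$ are prime to $N$ because, by (\ref{basic}), two weights never vanish at the same non-zero element.

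For (i), Theorem \ref{general}(i) bounds the dimension of the simplices of width larger than 2. In dimension 4 there are finitely many, by \cite{BHHS,IS1}. So we fix an odd $n\geq7$, suppose that there are infinitely many groups $G_1,G_2,\ldots\subset(\br/\bz)^n$ of excess 1 with wide lists of weights, and derive a contradiction in five steps.

\medskip\noindent{\it Step 1. The limit group.} The orders of the $G_j$ tend to infinity. Passing to a subsequence, we may assume that each $u\in\bz^n$ is a relation either for almost all $G_j$ or for only finitely many. The vectors of the first kind form a lattice $\Lambda$. Let $A=\bz^n/\Lambda$, and let $H\subset(\br/\bz)^n$ be its dual group. The coordinates $\chi_1,\dots,\chi_n$ generate $A$ and form a wide list with sum zero.

Since $\Lambda$ is finitely generated, $G_j\subset H$ for large $j$. In particular $A$ is infinite. Each non-zero element of $A$ is non-trivial on almost all $G_j$, so the $G_j$ become equidistributed in $H$. Call $x\in H$ {\it general} if no $\chi_i$ of infinite order vanishes at $x$. The restrictions of $f$ and $z$ to $H$ are continuous at general points, whence
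\begin{equation}\label{limit}
2|f(x)|+z(x)\leq1\qquad\mbox{for all general }x\in H.
\end{equation}
Let $F$ be the torsion subgroup of $A$, and let $g=|F|$. Then
\begin{equation}\label{torsion}
F\mbox{ is cyclic, and for each prime }q\mid g\mbox{ at most one }\chi_i\mbox{ lies in }qA.
\end{equation}
Indeed, for large $j$ the group $F$ embeds in the dual of the cyclic group $G_j$. So $G_j$ has an element of order $q$, and every weight in $qA$ vanishes on it.

If $A$ has rank at least 2, choose a surjection $A\to\bz$ that kills no $\chi_i$ of infinite order, and let $A'$ be its kernel. Replace $A$ by $A/N'A'$, where $N'$ is a large multiple of $g$. The list remains wide, and (\ref{limit}) still holds on the new, smaller, group $H$. The new torsion subgroup has more than 8 elements.

We may therefore assume that $A$ has rank 1, and that either (\ref{torsion}) holds or $g>8$. Fix a surjection $\deg:A\to\bz$, whose kernel is $F$. The group $H$ consists of $g$ circles. We identify the circle $T$ through 0 with $\br/\bz$, so that $\psi(\theta)=\theta\deg\psi$ for $\psi\in A$ and $\theta\in T$. We write $X^\psi$ for the function $x\mapsto e(\psi(x))$ on $H$. If $\deg\chi_i\neq0$, we let $\epsilon_i=\pm1$ be its sign and put $\psi_i=\epsilon_i\chi_i$. The $\psi_i$ are distinct.

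\medskip\noindent{\it Step 2. No weight has degree $0$.} Suppose $\deg\chi_1=0$. By (\ref{limit}), applied on $T$, no other weight has degree 0. Let $b$ be the least degree of the $\psi_i$, let $J$ be the set of indices where it is attained, and put $E=\sum_{i\in J}\epsilon_iX^{\psi_i}$.

Fix $x\in H$ and let $y=\{\chi_1(x)\}$. The function $\theta\mapsto f(x+\theta)$ has mean $B(y)$, and its $b$th Fourier coefficient is $-E(x)/(2\pi\mathrm{i})$. If $y=0$, this function vanishes almost everywhere by (\ref{limit}), so $E(x)=0$. If $y\neq0$, then $f(x+\theta)+\frac12$ lies in $[0,1]$ almost everywhere and has mean $y$. Its integral against any translate of $\cos2\pi b\theta$ is therefore at most $\frac1\pi\sin\pi y$, the value obtained by putting all the mass where the cosine is largest. In both cases
$$|E(x)|\leq2\sin\pi y=|1-X^{\chi_1}(x)|.$$
Integrating the squares over $H$ gives $|J|\leq2$. Since $E(0)=0$, we must have $J=\{i,j\}$ with $\epsilon_i=-\epsilon_j$, and equality holds everywhere. Thus $|1-X^{\chi_i+\chi_j}|=|1-X^{\chi_1}|$. By linear independence of characters, $\chi_i+\chi_j=\pm\chi_1$, which is impossible in a wide list.

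\medskip\noindent{\it Step 3. A root lattice.} As $n$ is odd and ages are integers, we now have $f=\pm\frac12$ at all general points. Put
$$R=\prod_i(1-X^{\psi_i})^{\epsilon_i}=1+\sum_{\deg\psi>0}c(\psi)X^\psi,\qquad c(\psi)\in\bz.$$
On each circle $x+T$, this is a rational function of $w=e(\theta)$ with value 1 at $w=0$. Its zeros and poles lie on $|w|=1$, and they are equal in number, because $\sum\deg\chi_i=0$.

Since $\arg(1-e(\theta))=\pi B(\theta)$, the argument of $R$ is a bounded harmonic function on the disc $|w|<1$ with boundary values $\pi f=\pm\pi/2$. Hence $R$ has positive real part in the disc, and is purely imaginary on the circle away from its poles. By the theorem of Herglotz,
$$R=\int\frac{\zeta+w}{\zeta-w}\,d\nu_x(\zeta)$$
for a probability measure $\nu_x$ whose support is the set of poles. In particular, every circle contains a pole, and the poles are simple. Applying this to $1/R$ shows that the zeros are simple too. Let $\rho\geq g$ be the number of poles on $H$.

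Extend $c$ to $A$ by $c(-\psi)=c(\psi)$, $c(0)=2$, and $c=0$ on $F\setminus\{0\}$. Let $\nu$ be the average of the $g$ measures $\nu_x$, viewed as measures on $H$. Comparing coefficients gives $c(\psi)=2\int X^{-\psi}d\nu$ for all $\psi\in A$. So the vectors $r_\psi=\sqrt2\,X^\psi$, which span $L^2(\nu)$, have norm 2 and integer inner products $c(\psi-\psi')$. They generate a root lattice $L$ of rank $\rho$, on which $A$ acts by isometries, with $\psi r_{\psi'}=r_{\psi+\psi'}$.

We use two facts about a finite product $\prod(1-X^\psi)^{k(\psi)}$ over elements of positive degree. Its power series determines the exponents. If the series is supported on a subgroup of $A$, then every $\psi$ with $k(\psi)\neq0$ lies in that subgroup. Both follow by inspecting the non-constant terms of lowest degree, dividing by the corresponding factors, and repeating.

Let $A_0$ be the stabilizer of the irreducible component of $L$ containing $r_0$. Then $c$ vanishes outside $A_0$, so $A_0$ contains all the $\psi_i$. Thus $A_0=A$ and $L$ is irreducible.

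\medskip\noindent{\it Step 4. We have $\rho\leq8$.} Otherwise $L$ is of type $\mathsf A_\rho$ or $\mathsf D_\rho$ with $\rho\geq9$. In the standard model of such a lattice, the isometries are signed permutations of the coordinates (see \cite{CS}, Chapter 4). Write $r_0=u_1+u_2$, where $u_1,u_2$ are, up to sign, distinct basis vectors. For $k=1,2$ let $A_k=\{\psi\mid\psi u_k=\pm u_k\}$, a subgroup of finite index. The function $c_k(\psi)=\langle\psi u_k,u_k\rangle$ is a character with values $\pm1$ on $A_k$, and it vanishes outside $A_k$. We show that $R$ is a product of at most five factors $(1-X^\psi)^{\pm1}$. By the uniqueness of the exponents, this contradicts $n\geq7$.

Suppose first that $u_2=\sigma\,\eta u_1$ for some $\eta\in A$ and $\sigma=\pm1$. Then $\eta\notin A_1$ and
$$c(\psi)=2c_1(\psi)+\sigma\big(c_1(\psi+\eta)+c_1(\psi-\eta)\big).$$
In particular $c=\pm2$ on $A_1$. So $A_1\cap F=0$, and $A_1=\bz\alpha$ with $\deg\alpha>0$. We may assume $0\leq\deg\eta<\deg\alpha$. If $\eta\in F$, then $c_1(2\eta)\in\{0,1\}$, so $c(\eta)=\sigma(c_1(2\eta)+1)\neq0$, which is impossible. Thus $\deg\eta>0$. With $U=c_1(\alpha)X^\alpha$ and $V=\sigma X^\eta$ we obtain
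\begin{equation}\label{first}
R=1+\frac{2U+V+U/V}{1-U}=\frac{(1+V)(1+U/V)}{1-U}.
\end{equation}

If there is no such $\eta$, then $c=c_1+c_2$. As $c$ vanishes on $F\setminus\{0\}$, the groups $A_1\cap F$ and $A_2\cap F$ are the same group $F_0$, and the character $c_1c_2$ equals $-1$ on $F_0\setminus\{0\}$. Hence $|F_0|\leq2$. Write $A_k=\bz\alpha_k\oplus F_0$ with $\deg\alpha_k>0$, and put $U_k=c_k(\alpha_k)X^{\alpha_k}$. If $F_0=0$, then
\begin{equation}\label{second}
R=1+\frac{U_1}{1-U_1}+\frac{U_2}{1-U_2}=\frac{1-U_1U_2}{(1-U_1)(1-U_2)}.
\end{equation}
In (\ref{first}) and (\ref{second}) at most two of the three factors have the form $1+X^\psi$. Each of these equals $(1-X^{2\psi})/(1-X^\psi)$, so five factors suffice.

Finally, let $F_0=\{0,\tau\}$. We may assume $c_1(\tau)=1$, $c_2(\tau)=-1$ and $c_2(\alpha_2)=1$. Then $R=(1+U_1)/(1-U_1)$ on the circles where $X^\tau=1$, and $R=(1+U_2)/(1-U_2)$ on the others. Checking the two cases separately, we find
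$$R=\left(\frac{1-X^{2\alpha_1}}{(1-X^{\alpha_1})(1-X^{\alpha_1+\tau})}\right)^{c_1(\alpha_1)}\frac{1-X^{\alpha_2+\tau}}{1-X^{\alpha_2}},$$
again with five factors.

\medskip\noindent{\it Step 5. The case $\rho\leq8$.} Now $g\leq8$, so (\ref{torsion}) holds. The function $R$ has at most 8 zeros and 8 poles, and at most $9-g$ of each lie on $T$. Let $K_i\subset H$ be the kernel of $\chi_i$. Its order is $k_i=g\deg\psi_i$. We claim that
\begin{equation}\label{upper}
\sum_ik_i^2\leq54^2+18^2(n-1).
\end{equation}

Call $K_i$ and $K_j$ {\it opposite} if $\epsilon_i\neq\epsilon_j$. An inclusion $K_i\subset K_j$ means that $\chi_j\in\bz\chi_i$. Since the list is wide, the kernels are distinct, and an inclusion between opposite kernels has index at least 3. The order of $R$ at $x$ is the sum of the $\epsilon_i$ with $x\in K_i$. So if $x\in K_i$ lies in no opposite kernel, then the generators of $\langle x\rangle$ are all zeros or all poles. Their number is given by Euler's function $\varphi$. Note that $\varphi(k)\leq7$ implies $k\leq18$, and that the only $k>18$ with $\varphi(k)=8$ are 20, 24 and 30.

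If $g=1$, all kernels are cyclic. A kernel contained in no opposite one has order at most 30, and hence every other kernel has order at most 10. A kernel of order larger than 18 accounts for all the zeros or all the poles. So there are at most two such kernels, and (\ref{upper}) holds.

Let $g\geq2$. The group $K_i$ is dual to $A/\bz\chi_i$, so it is non-cyclic exactly when $\chi_i\in qA$ for a prime $q\mid g$. By (\ref{torsion}) there is at most one non-cyclic kernel, except that there may be two if $g=6$. Let $k$ be the largest order of a non-cyclic kernel, with $k=0$ if there is none. Every kernel meets every circle, so the generators of a cyclic kernel lie outside $T$, where $R$ has at most 7 zeros and 7 poles. Thus a cyclic kernel either has order at most 18 or lies in an opposite kernel. By descending induction, all cyclic kernels have order at most $\max(18,k/3)$. This proves (\ref{upper}) if $k\leq36$. So let $k>36$; then the cyclic kernels have order less than $k/2$.

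Suppose that two kernels $K_i,K_j$ have order $k$. Then $g=6$, and we may assume $\chi_i\in2A\setminus3A$ and $\chi_j\in3A$. The common degree of $\psi_i$ and $\psi_j$ is divisible by 6, so $k\geq72$. The group $K_i\simeq\bz_2\times\bz_{k/2}$ is generated by its elements of order $k/2$. One of them lies outside $K_j$, and hence in no kernel but $K_i$. This gives $\varphi(k/2)\leq8$, which is false.

So one kernel $K_i$ is larger than all the others. Put $b=\deg\psi_i$. A generator of $K_i\cap T$ has order $b$ and lies in no other kernel. Therefore
$$\varphi(b)\leq9-g,\qquad\gcd(b,g)>1,\qquad k=gb>36.$$
For $g=2,3,4,5,6,8$ the first two conditions give $b\leq18,18,12,10,6,2$ respectively, and for $g=7$ they have no solution. Hence $g\in\{3,4,5\}$ and $k\leq54$. The other kernels are then cyclic, of order at most 18, and (\ref{upper}) is proved.

On the other hand, the $Q=2^n-1$ sums $\chi_S$ over proper subsets are distinct, so each integer occurs at most $g$ times among their degrees. Spread each degree over the unit interval centred at it. This gives a density on $\br$ that is bounded by $g$ and has mass $Q$, so its second moment is at least $Q^3/(12g^2)$. Since $\sum\deg\chi_i=0$, we get
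$$2^{n-2}\sum_i(\deg\chi_i)^2=\sum_S(\deg\chi_S)^2\geq\frac{Q^3}{12g^2}-\frac Q{12}.$$
Multiplying by $g^2$ and using $g\leq8$ yields
$$\sum_ik_i^2\geq\frac{Q(Q^2-64)}{3\cdot2^n}.$$
For $n=7$ the right-hand side exceeds 5300, whereas the bound in (\ref{upper}) is 4860. For $n\geq9$ it exceeds $4^{n-1}$, which is again larger than that bound. This contradiction completes the proof.\fin

\begin{remark}{\rm Width 2 occurs infinitely often beyond dimension 4. Let $N>44$ be a prime, and let $G$ be generated by $\frac1N(30,9,5,-18,-15,-10,-1)$. Along the circle spanned by this integer vector, $f$ jumps down at the points of order 30 and up at those of order 1, 2 and 18. These points alternate, so $f=\pm\frac12$ between them, and $G$ defines a 2-empty simplex of dimension 6. No non-empty proper subset of the weights has sum zero, and $30-2\cdot15=0$. So the width is 2.}
\end{remark}

\begin{remark}{\rm The exponent 2 in Theorem \ref{general}(ii) cannot be lowered, since Example \ref{residues} has $(p-1)/2$ unpaired weights and excess $h(-p)=O(\sqrt p\log p)$. Applied to that example, the theorem gives back Siegel's bound $h(-p)\gg_\varepsilon p^{1/2-\varepsilon}$, and like that bound it is ineffective. The case $p=163$ shows that $m_0\geq81$ in Theorem \ref{main}.}
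\end{remark}

\begin{remark}{\rm Two questions remain open. We do not know whether any of the finitely many exceptions in Theorem \ref{main}(i) has dimension larger than 4. Nor do we know whether the bound of Theorem \ref{rank}, or width 1, holds in the whole linear range $d\geq C(s+1)$, where we have proved only that the width is at most 2.}
\end{remark}

\end{document}
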